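\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The best constant in the critical Adams inequality]{The best constant in the critical Adams inequality on the whole space, and bi-harmonic equations with constant and trapping potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the critical Adams inequality on $\R^4$:
\[
\sup_{\|\Delta u\|_2^2+\|u\|_2^2\le1}\int_{\R^4}\big(\exp(32\pi^2u^2)-1\big)\,dx=32\pi^2,
\]
and we prove that the supremum is not attained. The same holds in $H^{n/2}(\R^n)$ for every $n\ge4$, with $32\pi^2$ replaced by the Adams exponent. This settles the extremal problem for the whole-space inequality in $H^m(\R^{2m})$ for all $m\ge2$, with the answer opposite to the planar one.

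We deduce an explicit lower bound for the ground state energy of the bi-harmonic equation with critical exponential growth and a constant or trapping potential. We also show that, for odd nonlinearities and symmetric potentials, infinitely many solutions exist under no growth restriction at all.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Adams inequality; best constant; extremal functions; bi-harmonic equations; trapping potential.

{\bf 2020 MSC.} Primary 46E35, 26D10; Secondary 35J91.}

\section{Introduction}

Consider the equation
\begin{equation}\label{eq}
(-\Delta)^mu+V(x)u=f(u)\quad\text{in }\R^{2m},
\end{equation}
with a potential bounded away from zero. The energy space $H^m(\R^{2m})$ just fails to embed in $L^\infty$. For this reason the variational theory of \eqref{eq} rests on the exponential inequalities of Moser \cite{Mo} and Adams \cite{A}, and growth like $\exp(\alpha_0u^2)$ is called critical.

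Let $B^n$ be the unit ball of $\R^n$ and put
\[
\beta_n=\frac{(2\pi)^n}{|B^n|},\qquad\text{so that }\beta_2=4\pi,\quad\beta_4=32\pi^2.
\]
The critical inequality on the whole space states that
\begin{equation}\label{Sn}
S_n:=\sup_{\|(-\Delta)^{n/4}u\|_2^2+\|u\|_2^2\le1}\int_{\R^n}\big(e^{\beta_nu^2}-1\big)\,dx<\infty,
\end{equation}
and the exponent $\beta_n$ cannot be increased. It is due to Ruf \cite{R} for $n=2$ and to Lam and Lu \cite{LL} for $n=4$. See \cite{RS,LL} for the version with the norm $\|(I-\Delta)^{n/4}u\|_2$, and \cite{FM} for general orders.

Once the exponent is known, two questions remain: the value of the supremum, and whether it is attained. On bounded domains, extremals were found by Carleson and Chang \cite{CC} for the disk, by Lu and Yang \cite{LY} in $H_0^2$ in dimension four, and by DelaTorre and Mancini \cite{DM} in $H_0^m$ in dimension $2m$. No closed form of the supremum is known even for the disk, where it was recently enclosed with computer assistance \cite{LiS}. On the whole space a maximizing sequence can also vanish, as Ishiwata \cite{I} observed, and vanishing sequences give $S_n\ge\beta_n$. Nevertheless $S_2$ is attained \cite{R,I}, and so is $S_1$ \cite{MM}.

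Chen, Lu and Zhu \cite{CLZ2} raised the extremal problem for the higher order inequality on the whole space. They obtained the following result for a perturbed functional.

\begin{proposition}[\cite{CLZ2}]\label{clz}
There is a threshold $\alpha^*\ge\frac23\cdot32\pi^2$ such that, for $a<32\pi^2$, the supremum of
\[
\int_{\R^4}\big(e^{32\pi^2u^2}-1-au^2\big)\,dx\quad\text{over}\quad\|\Delta u\|_2^2+\|u\|_2^2\le1
\]
is attained if $32\pi^2-a<\alpha^*$ and is not attained if $32\pi^2-a>\alpha^*$.
\end{proposition}

This bound on $\alpha^*$ does not decide the case $a=0$, which is the Adams inequality itself. To our knowledge, neither the value of $S_n$ nor its attainability was known for any $n\ge4$.

The same inequality governs the ground states of \eqref{eq}. For $m=2$, Chen, Lu and Zhu \cite{CLZ1} used the exact growth inequality of Masmoudi and Sani \cite{MS} to find a radial solution when $V$ is a constant below an Adams ratio $\gamma^*$. For $f(u)=\lambda ue^{2u^2}$ they found ground states of energy less than $8\pi^2$, both for constant potentials and for trapping potentials of the type introduced by Rabinowitz \cite{Ra1}. In \cite{CLZ3} they showed that $\gamma^*$ is the threshold for ground states with general critical nonlinearities. One may ask whether this threshold, and critical growth itself, also limit the existence of other solutions.

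We answer the two questions on $S_n$ for every $n\ge4$, and the last question for odd nonlinearities.

\section{The main results}

All functions are real valued. Our main result is an Adams inequality with no unspecified constant.

\begin{theorem}\label{thm1}
Let $n\ge4$. Every $u\in H^{n/2}(\R^n)\setminus\{0\}$ with $\|(-\Delta)^{n/4}u\|_2<1$ satisfies
\begin{equation}\label{main}
\int_{\R^n}\big(e^{\beta_nu^2}-1\big)\,dx<\frac{\beta_n\|u\|_2^2}{1-\|(-\Delta)^{n/4}u\|_2^2}.
\end{equation}
\end{theorem}

Inequalities of this form with an unspecified constant are known to be equivalent to critical ones \cite{CST,LLZ}. The constant in \eqref{main} is optimal, and it gives the following.

\begin{theorem}[Best constant and nonexistence of extremals]\label{thm2}
Let $n\ge4$, $\gamma>0$ and $0<\alpha\le\beta_n$. Then
\[
\sup_{\|(-\Delta)^{n/4}u\|_2^2+\gamma\|u\|_2^2\le1}\int_{\R^n}\big(e^{\alpha u^2}-1\big)\,dx=\frac{\alpha}{\gamma},
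\]
and the supremum is not attained. In particular $S_n=\beta_n$. Under the constraint $\|(I-\Delta)^{n/4}u\|_2\le1$ the supremum equals $\alpha$ and is not attained either.
\end{theorem}

\begin{remark}\rm
In Proposition \ref{clz} we therefore have $\alpha^*\le32\pi^2$. Together with \cite{R}, Theorem \ref{thm2} shows that the critical inequality \eqref{Sn} in $H^m(\R^{2m})$ has an extremal if and only if $m=1$. The fractional case $n=3$ is not covered by our estimates and remains open. We do not treat the spaces $W^{m,n/m}$ with $n\neq2m$.
\end{remark}

Next consider the equation studied in \cite{CLZ1},
\begin{equation}\label{model}
(-\Delta)^2u+V(x)u=\lambda u\exp(2u^2)\quad\text{in }\R^4,
\end{equation}
whose energy is
\[
I_V(u)=\frac12\int_{\R^4}\big(|\Delta u|^2+Vu^2\big)\,dx-\frac\lambda4\int_{\R^4}\big(e^{2u^2}-1\big)\,dx.
\]

\begin{corollary}\label{cor}
Let $V\in L^\infty(\R^4)$ with $V\ge V_0>\lambda>0$. Every nontrivial solution $u\in H^2(\R^4)$ of \eqref{model} satisfies
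\[
I_V(u)>8\pi^2\Big(1-\frac{\lambda}{V_0}\Big).
\]
\end{corollary}

The ground states of \cite{CLZ1} thus have energy between $8\pi^2(1-\lambda/V_0)$ and $8\pi^2$. Our last theorem shows that other solutions are subject to no threshold and to no growth condition. Write $x=(y,z)\in\R^m\times\R^m$ and $F(t)=\int_0^tf$.

\begin{theorem}\label{thm3}
Let $m\ge2$. Let $V\in L^\infty(\R^{2m})$ satisfy $\inf V>0$, depend only on $(|y|,|z|)$, and satisfy $V(y,z)=V(z,y)$. Let $f$ be continuous and odd, with $f(t)=o(t)$ as $t\to0$ and $0<\nu F(t)\le tf(t)$ for all $t>0$ and some $\nu>2$. Then \eqref{eq} has a sequence of nonradial solutions in $H^m\cap L^\infty$ whose energies tend to $+\infty$.
\end{theorem}

This covers every positive constant potential and every radial trapping potential, with nonlinearities such as $u^3\exp(\exp(u^2))$.

We now describe the proof of Theorem \ref{thm1}. As in \cite{CLZ1,CLZ2}, the Fourier rearrangement of Lenzmann and Sok \cite{LS} reduces it to radial functions. A Mellin transform then reduces every $n\ge4$ to $n=4$. As in \cite{I,CLZ2}, we expand the exponential in Gagliardo--Nirenberg ratios.

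Bounding these ratios one at a time cannot prove \eqref{main}, because their best constants are unbounded. Two further arguments are needed. If $\|\Delta u\|_2^2\ge0.85$, we bound the length of the level sets of the integrand. This idea goes back to \cite{Mo,A}, and we make it quantitative through the Gram matrix of two spherical means. If $\|\Delta u\|_2^2<0.85$, we optimize the amplitude of $u$. The resulting Pohozaev relation removes every term of the series beyond the seventeenth. All numerical inequalities below are evaluations of explicit elementary expressions.

Section 3 contains the reduction to radial functions in $\R^4$. Section 4 contains the bounds for the Green function and the Gagliardo--Nirenberg ratios. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, and Corollary \ref{cor} and Theorem \ref{thm3} in Section 6.

\section{Reduction to radial functions in dimension four}

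For $u\in H^{n/2}(\R^n)\setminus\{0\}$ put
\[
T(u)=\|(-\Delta)^{n/4}u\|_2^2,\qquad R(u)=\frac{1}{\beta_n\|u\|_2^2}\int_{\R^n}\big(e^{\beta_nu^2}-1\big)\,dx.
\]
Then \eqref{main} reads $(1-T(u))R(u)<1$. We use the convention $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$. Let $j_n(s)$ be the mean of $e^{is\omega_1}$ over $\omega\in S^{n-1}$. We need the classical formula
\begin{equation}\label{mellin}
\int_0^\infty j_n(s)s^{\zeta-1}ds=2^{\zeta-1}\frac{\Gamma(n/2)\Gamma(\zeta/2)}{\Gamma((n-\zeta)/2)},\qquad0<\operatorname{Re}\zeta<\frac{n-1}2.
\end{equation}

\begin{lemma}\label{reduce}
Let $n\ge4$ and $u\in H^{n/2}(\R^n)\setminus\{0\}$. There is a radial $w\in H^2(\R^4)\setminus\{0\}$ with $T(w)\le T(u)$ and $R(w)\ge R(u)$.
\end{lemma}

\begin{proof}
Let $u^\sharp$ be the inverse Fourier transform of the symmetric decreasing rearrangement of $|\hat u|$. It is real and radial. By \cite{LS},
\[
\|u^\sharp\|_2=\|u\|_2,\qquad T(u^\sharp)\le T(u),\qquad\|u^\sharp\|_{2k}\ge\|u\|_{2k}\quad(k=2,3,\dots).
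\]
Expanding the exponential, we may therefore assume that $u$ is radial. Define
\[
U(\tau)=\sqrt{\beta_n}\,u(e^{\tau/n}),\qquad w(r)=\beta_4^{-1/2}U(4\log r).
\]
For every Borel function $\Phi\ge0$,
\[
\frac1{|B^n|}\int_{\R^n}\Phi(\beta_nu^2)\,dx=\int_\R\Phi(U^2)e^\tau d\tau=\frac1{|B^4|}\int_{\R^4}\Phi(\beta_4w^2)\,dx.
\]
Hence $R(w)=R(u)$, and $u\mapsto w$ is bounded between the $L^2$ spaces. Since $\delta_0\notin H^{-n/2}$, radial functions in $C_c^\infty(\R^n\setminus\{0\})$ are dense among radial functions in $H^{n/2}$. So it suffices to prove $T(w)\le T(u)$ for such $u$.

We diagonalize $T$ by the Mellin transform, as in \cite{Y}. Let $\varphi(t)=\int_0^\infty u(r)r^{-1-it}dr$. By \eqref{mellin} and analytic continuation to $\zeta=n+it$,
\[
\int_0^\infty\hat u(\rho)\rho^{n+it-1}d\rho=\pi^{n/2}2^{n+it}\frac{\Gamma((n+it)/2)}{\Gamma(-it/2)}\varphi(t).
\]
Plancherel's theorem and the identity $|S^{n-1}|2^{n-2}\Gamma(n/2)^2=\beta_n/n$ give
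\[
T(u)=\frac{\beta_n}{2\pi n}\int_\R t^2\,\Pi_n(t)|\varphi(t)|^2dt,\qquad\Pi_n(t)=\frac{|\Gamma(n/2+it/2)|^2}{\Gamma(n/2)^2|\Gamma(1+it/2)|^2}.
\]
The quotient $|\Gamma(a+ib)|^2/\Gamma(a)^2=\prod_{j\ge0}(1+b^2/(a+j)^2)^{-1}$ increases with $a>0$. Thus $\Pi_n(t)\ge\Pi_4(t)=1+t^2/4$, and
\[
T(u)\ge\int_\R\Big(U'^2+\frac{n^2}4U''^2\Big)d\tau\ge\int_\R\big(U'^2+4U''^2\big)d\tau.
\]
For $n=4$ both inequalities are equalities, so the last integral is $T(w)$.
\end{proof}

\section{Bounds for the Green function and the Gagliardo--Nirenberg ratios}

In this section we work in $\R^4$. We write $\beta=32\pi^2$, $d\mu=dx/\beta$ and $\|u\|_H^2=\|\Delta u\|_2^2+\|u\|_2^2$. Let $G$ be the Green function of $\Delta^2+1$ and let $K=\beta G$.

We use the radial variable
\[
L=L(r)=4\log(2/r)+2-4\gamma_E,
\]
where $\gamma_E$ is Euler's constant, and the two numbers
\[
\sigma=\tfrac14e^{2-4\gamma_E}\in(0.1835,0.1836),\qquad\eta=\tfrac\pi2e^{1-2\gamma_E}<1.35.
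\]
Then $r^4=64\sigma e^{-L}$ and $\frac\pi8r^2=\eta e^{-L/2}$. On radial functions, $d\mu=\sigma e^{-L}dL$. We also use the radial estimate
\begin{equation}\label{radial}
w(r)^2\le2\int_r^\infty|ww'|\,ds\le\frac{\|w\|_2\|\nabla w\|_2}{\pi^2r^3}.
\end{equation}

For $1<q<\infty$ let $q'=q/(q-1)$, $A_q=(q^{1/q}/q'^{1/q'})^{1/2}$ and $e_q=(q')^{q-1}$. Note that $A_{q'}^{2q}=e_q/q=A_q^{-2q}$. The sharp Hausdorff--Young and Young inequalities \cite{B,BL} in $\R^4$ state that
\begin{gather}
\|\hat g(2\pi\,\cdot)\|_{q'}\le A_q^4\|g\|_q\qquad(1<q\le2),\label{HY}\\
\Big|\iint g_1(x)g_2(x-y)g_3(y)\,dx\,dy\Big|\le\prod_{i=1}^3A_{q_i}^4\|g_i\|_{q_i}\qquad\Big(\sum_i\frac1{q_i}=2\Big).\label{Young}
\end{gather}

\begin{lemma}\label{green}
For all $r>0$,
\begin{equation}\label{Kbound}
L(r)\le K(r)\le L(r)+\frac\pi8r^2.
\end{equation}
Moreover $|K|\le3/2$ where $L\le0$, and
\[
\int K^2d\mu=1,\qquad\int|K|^3d\mu\le\frac94.
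\]
\end{lemma}

\begin{proof}
By Fourier inversion,
\begin{align*}
K(r)&=4\int_0^\infty\frac{j_4(r\rho)\rho^3}{1+\rho^4}\,d\rho\\
&=4\int_0^\infty\Big(j_4(r\rho)-\frac1{1+\rho^4}\Big)\frac{d\rho}\rho+4\int_0^\infty\frac{1-j_4(r\rho)}{\rho(1+\rho^4)}\,d\rho.
\end{align*}
As $\zeta\to0^+$, formula \eqref{mellin} gives
\[
\int_0^\infty j_4(r\rho)\rho^{\zeta-1}d\rho=\frac1\zeta+\log\frac2r+\frac12-\gamma_E+O(\zeta),
\]
while $\int_0^\infty\rho^{\zeta-1}(1+\rho^4)^{-1}d\rho=1/\zeta+O(\zeta)$. So the first term in the decomposition equals $L(r)$. Since $0\le1-j_4(s)\le s^2/8$, the second lies between $0$ and $\pi r^2/8$. This proves \eqref{Kbound}.

For $s>1$ we have $\int(1+|2\pi\xi|^4)^{-s}d\xi=1/(\beta(s-1))$. The case $s=2$ gives $\int K^2d\mu=1$. The case $s=3/2$ and \eqref{HY} give $\int|K|^3d\mu\le4A_{3/2}^{12}=9/4$.

On $-3/2\le L\le0$ the convex function $L+\eta e^{-L/2}$ is less than $1.36$, so $|K|\le3/2$ there by \eqref{Kbound}. If $L\le-3/2$, then $r^3>19.5$. By Plancherel's theorem, $\|K\|_2^2=\beta$ and $\|\nabla K\|_2^2=\beta\pi/2$. Hence \eqref{radial} gives $K^2\le32\sqrt{\pi/2}/19.5<9/4$.
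\end{proof}

For $u\in H^2(\R^4)\setminus\{0\}$ and $k\ge1$ define
\[
c_k(u)=\frac{\beta^{k-1}\int u^{2k}dx}{k!\,\|u\|_2^2\,\|\Delta u\|_2^{2k-2}}.
\]
These ratios do not change when $u$ is multiplied by a constant or dilated. We have $c_1=1$ and
\begin{equation}\label{series}
R(u)=\sum_{k\ge1}c_k(u)T(u)^{k-1}.
\end{equation}

\begin{lemma}\label{moments}
For $2\le k\le17$ we have $c_k(u)\le\bar c_k$, where
\[
\bar c_2=0.703,\quad\bar c_3=0.775,\quad\bar c_4=\bar c_5=\bar c_6=0.92,\quad\bar c_k=\frac{k+1}8\quad(k\ge7).
\]
\end{lemma}

\begin{proof}
Let $q=2k$. For a test function $\phi$, the Cauchy--Schwarz inequality in $H^2$ and \eqref{Young} give
\[
\Big(\int u\phi\Big)^2\le\|u\|_H^2\iint G(x-y)\phi(x)\phi(y)\le\|u\|_H^2\,(A_{q'}^2A_k)^4\|G\|_k\|\phi\|_{q'}^2.
\]
By duality,
\[
\beta^{k-1}\int u^{2k}dx\le\Big(\frac{e_{2k}}{2e_k}\Big)^2\|u\|_H^{2k}\int|K|^kd\mu.
\]
Dilate $u$ so that $\|u\|_2^2=\|\Delta u\|_2^2/(k-1)$. Then $\|u\|_H^{2k}=ke_k\|u\|_2^2\|\Delta u\|_2^{2k-2}$, and therefore
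\begin{equation}\label{ck}
c_k(u)\le\frac{k\,e_{2k}^2}{4e_k}\cdot\frac1{k!}\int|K|^kd\mu.
\end{equation}
With Lemma \ref{green}, this yields $c_2\le2(16/27)^2<0.703$ and $c_3\le(6/5)^{10}/8<0.775$.

Let $k\ge4$. From $\log e_q=1-\sum_{j\ge1}\frac{1}{j(j+1)q^j}$ we get
\[
\log\frac{e_{2k}^2}{e_k}=1+\sum_{j\ge2}\frac{1-2^{1-j}}{j(j+1)k^j}.
\]
So $e_{2k}^2/e_k$ decreases in $k$, and it is at most $e_8^2/e_4<2.736$. By Lemma \ref{green},
\[
\int_{L\le0}K^2d\mu\le1-\sigma\int_0^\infty L^2e^{-L}dL=1-2\sigma<3.45\,\sigma.
\]
It follows that
\[
\int|K|^kd\mu\le\sigma\int_0^\infty\big(L+1.35e^{-L/2}\big)^ke^{-L}dL+3.45\,\sigma\Big(\frac32\Big)^{k-2}=\sigma\,k!\,b_k,
\]
where, by the binomial formula,
\[
b_k=1+\sum_{i=1}^k\frac{1.35^i}{i!\,(1+i/2)^{k-i+1}}+\frac{3.45\,(3/2)^{k-2}}{k!}.
\]
Thus \eqref{ck} gives $c_k\le0.126\,k\,b_k$. Direct evaluation shows that
\[
b_4<1.82,\qquad b_5<1.39,\qquad b_6<1.20,\qquad b_7<1.11.
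\]
This proves the cases $k=4,5,6$.

In passing from $k$ to $k+1$, each summand with $i<k$ is multiplied by at most $2/3$, and so is the final term of $b_k$. The summand $i=k$ is replaced by two summands whose total is at most $\frac2{k+2}+\frac{1.35}{k+1}<\frac23$ times the old one. Hence $b_{k+1}-1\le\frac23(b_k-1)$, and $k(b_k-1)\le0.77$ for $k\ge7$. We conclude that $c_k\le0.126(k+0.77)\le(k+1)/8$ for $7\le k\le17$.
\end{proof}

\section{The best constant in the critical Adams inequality}

We keep the notation of Section 4. Fix a radial $u\in H^2(\R^4)\setminus\{0\}$, write $c_k=c_k(u)$, and set
\[
h(\theta)=(1-\theta)\sum_{k\ge1}c_k\theta^{k-1},\qquad0\le\theta<1.
\]
By Lemma \ref{reduce} and \eqref{series}, Theorem \ref{thm1} will follow once we show that $h<1$ on $(0,1)$.

We separate a cubic polynomial from the exponential. Let
\[
p(s)=1+s+\tfrac12s^2+0.3s^3,\qquad\Psi(s)=(e^s-p(s))_+\qquad(s\ge0).
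\]
The function $P(s)=1-p(s)e^{-s}$ satisfies $P(0)=0$, $P(2)<0$ and
\[
P'(s)=s^2(0.3s-0.4)e^{-s}.
\]
So $\Psi$ is positive exactly on an interval $(s_0,\infty)$ with $s_0>2$. There we write
\[
\Psi(s)=e^{s-\delta(s)},\qquad\delta=-\log P>0.
\]
We also put $g(L)=L-1+2\eta e^{-L/2}$.

\begin{lemma}\label{delta}
Let $s>s_0$. Then
\begin{equation}\label{d1}
s\,(1+\delta(s))\ge7.
\end{equation}
If in addition $L>2$ and $s\le g(L)$, then
\begin{equation}\label{d2}
2\eta e^{-L/2}\le\tfrac12\delta(s)+0.02.
\end{equation}
\end{lemma}

\begin{proof}
Since $P'$ is log-concave on $(s_0,\infty)$, so is $P=\int_{s_0}^sP'$. Hence $\delta$ is convex and lies above its tangents. At $s=3$, $4.5$ and $6$ the pair $(\delta,-\delta')$ equals $(1.7514,1.2910)$, $(0.6487,0.4088)$ and $(0.2518,0.1607)$, up to $10^{-4}$. Therefore
\[
\delta(s)\ge\max\{5.6-1.3s,\ \ 2.48-0.41s,\ \ 1.21-0.161s\}.
\]
Use these three bounds on $[2,3.5]$, $[3.5,5]$ and $[5,7]$ respectively. On each interval the resulting lower bound for $s(1+\delta)$ is concave. Its endpoint values are $8$ and $7.175$, then $7.1575$ and $7.15$, then $7.025$ and $7.581$. This proves \eqref{d1}, which is trivial for $s\ge7$.

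For $L>2$ we have $g(L)<L$. Hence $s<L$ and $2\eta e^{-L/2}\le2.7e^{-s/2}$. The right side is convex in $s$, and at $s=2,\ 3.5,\ 5,\ 6$ it is less than
\[
1,\quad0.47,\quad0.222,\quad0.135.
\]
The three linear bounds for $\frac12\delta+0.02$, taken on $[2,3.5]$, $[3.5,5]$ and $[5,6]$, are at least
\[
1.52,\quad0.54,\quad0.2225,\quad0.142
\]
at these points. This proves \eqref{d2} for $s\le6$.

If $s\ge6$, then $L\ge s+1-0.135$, so $2\eta e^{-L/2}\le1.8e^{-s/2}$. On the other hand $\delta\ge pe^{-s}\ge81e^{-s}$. Thus $\frac12\delta+0.02\ge0.2\sqrt\delta\ge1.8e^{-s/2}$.
\end{proof}

\begin{proposition}\label{near}
If $0.85\le\theta<1$, then $h(\theta)<0.992$.
\end{proposition}

\begin{proof}
Multiply and dilate $u$ so that $\|\Delta u\|_2^2=\theta$ and $\|u\|_2^2=1-\theta$. Let $v=\sqrt\beta\,u$, regarded as a continuous function of $L\in\R$. Then $\|u\|_H=1$, and
\begin{equation}\label{split}
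h(\theta)=\int\big(e^{v^2}-1\big)d\mu\le(1-\theta)\big(1+c_2\theta+1.8c_3\theta^2\big)+\int\Psi(v^2)\,d\mu.
\end{equation}
The functions $(1-\theta)\theta^j$ with $j=0,1,2$ decrease on $[0.85,1]$. By Lemma \ref{moments}, the first term on the right is therefore at most
\begin{equation}\label{low}
0.15\,\big(1+0.703\cdot0.85+1.395\cdot0.85^2\big)<0.391.
\end{equation}
We estimate the second term in three steps.

\smallskip
\emph{Step 1: two spherical means.} Let $L_1\le L_2$ correspond to radii $r_1\ge r_2$. Put $d=L_2-L_1$, $v_i=v(L_i)$ and $\eta_i=\eta e^{-L_i/2}$. Let $\omega_i$ be the uniform probability measure on $\{|x|=r_i\}$, and let
\[
K_{ij}=\iint K(x-y)\,d\omega_i(x)\,d\omega_j(y).
\]
Since $u$ is radial, $u(r_i)=\langle u,G*\omega_i\rangle_H$. As $\|u\|_H=1$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{psd}
\text{the matrix }(K_{ij}-v_iv_j)_{i,j=1,2}\text{ is positive semidefinite.}
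\end{equation}

The function $\log|x|$ is bi-harmonic away from the origin, with $\Delta\log|x|=2|x|^{-2}$. So the mean of $\log|x-y|$ with respect to $\omega_1\otimes\omega_2$ is $\log r_1+r_2^2/(4r_1^2)$; the case $r_1=r_2$ follows by continuity. The mean of $|x-y|^2$ is $r_1^2+r_2^2$. Averaging \eqref{Kbound}, we find
\begin{equation}\label{gram}
L_1-e^{-d/2}\le K_{12}\le L_1-e^{-d/2}+\eta_1(1+e^{-d/2}).
\end{equation}
In particular $K_{ii}\le g(L_i)$, and so $v(L)^2\le g(L)$ for every $L$.

We claim that $v^2<2$ for $L\le2$. On $[0,2]$ this holds because $g$ is convex, with $g(0)<2$ and $g(2)<2$. For $L\le0$ we have $r^3>6.3$. Then \eqref{radial} and $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2$ give $v^2\le32\cdot0.15^{3/4}/6.3<2$.

\smallskip
\emph{Step 2: the length of a level set.} The function $\psi(L)=\Psi(v(L)^2)e^{1-L}$ is continuous and vanishes for $L\le2$. Let $t\in\R$, and suppose that the closed set
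\[
E_t=\{L:\ \psi(L)\ge e^{0.02-t}\}
\]
is nonempty. Let $L_1$ be its smallest point and let $L_2$ be any of its points. Write $s_i=v_i^2>s_0$ and $\delta_i=\delta(s_i)$. Then $L_i>2$ and
\begin{equation}\label{level}
L_i\le s_i-\delta_i+t+0.98,\quad\text{with equality for }i=1.
\end{equation}
Combining \eqref{level} with \eqref{d2}, we obtain
\begin{equation}\label{diag}
0\le K_{ii}-s_i\le g(L_i)-s_i\le t-\tfrac12\delta_i.
\end{equation}
In particular $t\ge0$ and $\delta_1\le2t$. Since $L_1>2$, we have $\eta_1<1$. Hence \eqref{gram}, \eqref{level} and \eqref{d2} give
\[
0<K_{12}\le L_1+\eta_1\le s_1+1+t-\tfrac34\delta_1.
\]
By \eqref{psd} and \eqref{diag},
\[
\sqrt{s_1s_2}\le K_{12}+\sqrt{t\,(t-\delta_1/2)}\le s_1+\Lambda,\qquad\Lambda:=1+2t-\delta_1\ge1.
\]
Thus $s_2-s_1\le2\Lambda+\Lambda^2/s_1$. Using \eqref{level} and then \eqref{d1},
\[
L_2-L_1\le s_2-s_1+\delta_1\le2+4t+\tfrac17\Lambda^2(1+\delta_1).
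\]
Since $\Lambda+(1+\delta_1)=2+2t$, the arithmetic--geometric mean inequality gives $\Lambda^2(1+\delta_1)\le\frac4{27}(2+2t)^3$. We have shown that $E_t$ is empty for $t<0$, and that
\[
|E_t|\le2+4t+\frac{32}{189}(1+t)^3\qquad(t\ge0).
\]

\emph{Step 3: integration.} We have $\int_0^\infty(1+t)^3e^{-t}dt=16$. By the layer cake formula,
\begin{align*}
\int\Psi(v^2)\,d\mu&=\frac\sigma e\int_\R\psi\,dL=\sigma e^{-0.98}\int_0^\infty|E_t|e^{-t}dt\\
&\le\sigma e^{-0.98}\Big(6+\frac{512}{189}\Big)<0.601.
\end{align*}
Together with \eqref{split} and \eqref{low}, this proves the proposition.
\end{proof}

\begin{proposition}\label{away}
If $0<\theta<0.85$, then $h(\theta)<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{near}, the series $S(\theta)=\sum c_k\theta^{k-1}$ converges on $[0,1)$, and $h(0.85)<1=h(0)$. Suppose that the assertion fails. Then $h$ attains its maximum over $[0,0.85]$ at an interior point $\theta$. There $h(\theta)\ge1$ and $(1-\theta)S'(\theta)=S(\theta)$. Consequently,
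\[
\sum_{k\ge1}(18-k)c_k\theta^{k-1}=17S-\theta S'=h(\theta)\,\frac{17-18\theta}{(1-\theta)^2}.
\]
The last fraction is positive and equals $\sum_{k\ge1}(18-k)\theta^{k-1}$. Since $h(\theta)\ge1$ and $c_1=1$, we get
\[
\sum_{k\ge2}(18-k)(c_k-1)\theta^{k-2}\ge0.
\]
Apply Lemma \ref{moments} for $k\le17$, and $c_k\ge0$ for $k\ge19$. This gives $Q(\theta)\ge0$, where
\[
Q(\theta)=\sum_{k=2}^{17}(18-k)(\bar c_k-1)\theta^{k-2}+\frac{\theta^{17}}{(1-\theta)^2}.
\]
The coefficients of $1,\theta,\dots,\theta^4$ in the power series $Q$ are negative, and all the others are nonnegative. So $\theta^{-5}Q(\theta)$ is increasing on $(0,1)$.

At $\theta=0.85$, the terms $2\le k\le6$ sum to less than $-9.56$. The terms $7\le k\le17$ sum to less than $5.39$, and the final fraction is less than $2.81$. Hence $Q(0.85)<0$, and $Q<0$ on $(0,0.85]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
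Let $w$ be given by Lemma \ref{reduce}, so that $0<T(w)\le T(u)<1$. Applying Propositions \ref{near} and \ref{away} to $w$, we obtain
\[
R(u)\le R(w)<\frac1{1-T(w)}\le\frac1{1-T(u)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u\ne0$ satisfy $T(u)+\gamma\|u\|_2^2\le1$. By convexity and Theorem \ref{thm1},
\[
\int\big(e^{\alpha u^2}-1\big)dx\le\frac\alpha{\beta_n}\int\big(e^{\beta_nu^2}-1\big)dx<\frac{\alpha\|u\|_2^2}{1-T(u)}\le\frac\alpha\gamma.
\]
Since $(1+|\xi|^2)^{n/2}\ge1+|\xi|^n$, the same strict bound with $\gamma=1$ holds when $\|(I-\Delta)^{n/4}u\|_2\le1$.

For the reverse inequality, take a Schwartz function $\phi\neq0$ and let $\phi_s(x)=s^{n/2}\phi(sx)$. As $s\to0$ we have $\|\phi_s\|_2=\|\phi\|_2$, $T(\phi_s)\to0$ and $\|(I-\Delta)^{n/4}\phi_s\|_2\to\|\phi\|_2$. Normalizing $\phi_s$ and using $e^{\alpha u^2}-1\ge\alpha u^2$ gives the stated values.
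\end{proof}

\section{Solutions of the equation with constant and trapping potentials}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $t^{-1}\frac d{dt}I_V(tu)$ decreases for $t>0$ and vanishes at $t=1$. Hence $I_V(u)\ge I_V(tu)$ for all $t>0$. Let $\theta=1-\lambda/V_0$, and choose $t$ with $\|\Delta(tu)\|_2^2=16\pi^2\theta$. Theorem \ref{thm1}, applied to $tu/(4\pi)$, gives
\[
\frac\lambda4\int\big(e^{2t^2u^2}-1\big)dx<\frac{\lambda}{2(1-\theta)}\|tu\|_2^2=\frac{V_0}2\|tu\|_2^2.
\]
Therefore $I_V(u)\ge I_V(tu)>8\pi^2\theta$.
\end{proof}

For Theorem \ref{thm3} we use the symmetry class of Bartsch and Willem \cite{BW}:
\[
X=\{u\in H^m(\R^{2m}):\ u\text{ depends only on }(|y|,|z|),\ \ u(z,y)=-u(y,z)\}.
\]
We give it the norm $\|u\|_V^2=\|(-\Delta)^{m/2}u\|_2^2+\int Vu^2$. The key observation is that in the limiting dimension these functions cannot concentrate, not even at the origin.

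\begin{lemma}\label{Linf}
Let $m\ge2$. Then $X$ embeds continuously in $L^\infty(\R^{2m})$ and compactly in $L^3(\R^{2m})$.
\end{lemma}

\begin{proof}
By density we may take $u\in X$ smooth. Let $\Omega=\{1/2<|x|<2\}$. By antisymmetry $\int_\Omega u=0$, so the Poincar\'e inequality gives
\[
\|u\|_{W^{1,2m}(\Omega)}\le C\|\nabla u\|_{2m}.
\]
Let $x_0=(y_0,z_0)$ be a unit vector. Exchanging $y$ and $z$ if necessary, we may assume that $|y_0|\ge1/\sqrt2$. Write $u(y,z)=w(|y|,z)$, and let $D\subset\R^{m+1}$ be the ball of radius $1/4$ about $(|y_0|,z_0)$. Then $\|w\|_{W^{1,2m}(D)}\le C\|u\|_{W^{1,2m}(\Omega)}$. Since $2m>m+1$, Morrey's inequality in $D$ yields
\[
|u(x_0)|\le C\|\nabla u\|_{2m}.
\]
The right side is invariant under dilations, so the same bound holds at every $x_0\ne0$. By the Sobolev inequality, $\|\nabla u\|_{2m}\le C\|u\|_V$.

By Lions \cite{Li}, the $O(m)\times O(m)$-invariant functions in $H^1(\R^{2m})$ embed compactly in $L^q$ for $2<q<2m/(m-1)$. Interpolation with the $L^\infty$ bound gives compactness in $L^3$.
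\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{Linf} and $f(t)=o(t)$, for every $\varepsilon>0$ and every bounded subset of $X$ there is $C_\varepsilon$ such that
\begin{equation}\label{fb}
|f(u)|\le\varepsilon|u|+C_\varepsilon|u|^2
\end{equation}
on that subset. Hence $I(u)=\frac12\|u\|_V^2-\int F(u)$ is an even $C^1$ functional on $X$, and $I\ge c>0$ on a small sphere about $0$.

The condition on $\nu$ gives $F\ge0$ and $F(t)/t^2\to\infty$ as $|t|\to\infty$. By Fatou's lemma, $I\le0$ outside a ball in each finite dimensional subspace of $X$.

Let $(u_j)$ be a Palais--Smale sequence. It is bounded, because
\[
\nu I(u_j)-I'(u_j)u_j\ge(\nu/2-1)\|u_j\|_V^2.
\]
A subsequence converges to some $u$, weakly in $X$ and strongly in $L^3$. By \eqref{fb}, $\int f(u_j)(u_j-u)\to0$, and so $u_j\to u$ in $X$.

The space $X$ is infinite dimensional, and we have verified the hypotheses of the symmetric mountain pass theorem \cite[Theorem 9.12]{Ra2}. It provides critical points of $I$ on $X$ with energies tending to $+\infty$.

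Let $u$ be one of them. Since $f(u)\in L^2$, the linear functional
\[
\ell(\phi)=\langle u,\phi\rangle_V-\int f(u)\phi\,dx
\]
is continuous on all of $H^m(\R^{2m})$, and it vanishes on $X$. Consider the compact group generated by $O(m)\times O(m)$ and the exchange of $y$ and $z$. Let $\chi$ be its character which equals $1$ on $O(m)\times O(m)$ and $-1$ on the exchange. Since $V$ is invariant and $f$ is odd, $\ell(\phi)=\ell(\chi(a)\,\phi\circ a)$ for every element $a$ of the group. Averaging over $a$ projects $\phi$ into $X$, so $\ell=0$.

Thus $u$ is a bounded weak solution of \eqref{eq}. A nonzero element of $X$ is not radial, and the proof is complete.
\end{proof}

\end{document}
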